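\documentclass[11pt]{article}
\usepackage[total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\begin{document}
\title{Vertex-distinguishing total coloring within an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{total coloring} of a simple graph $G$ colors its vertices and edges so that adjacent or incident elements get different colors. It is \emph{vertex-distinguishing} if no two vertices see the same set of colors, where a vertex sees its own color and the colors of its edges. Let $\chi''_{vd}(G)$ be the least number of colors in such a coloring. Counting the available sets gives a lower bound $k_t(G)$ that depends only on the degree sequence of $G$. In 2008, Zhang, Qiu, Xu, Li, Chen, and Yao conjectured that $\chi''_{vd}(G)\le k_t(G)+1$. The best upper bound in terms of $k_t(G)$ known for all graphs is $2k_t(G)-1$, obtained recently by He. We prove the conjecture up to an additive constant: every graph $G$ satisfies $\chi''_{vd}(G)\le k_t(G)+236$. We also show that $236$ can be replaced by $4$ when $k_t(G)\ge 10\Delta(G)+6$.
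\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple and have at least one vertex. For integers $p$ and $q$, we write $[p,q]$ for the set of integers $i$ with $p\le i\le q$. A \emph{total-$k$-coloring} of a graph $G$ is a map $V(G)\cup E(G)\to[1,k]$ that gives different colors to adjacent vertices, to adjacent edges, and to an edge and either of its ends. The least $k$ for which such a map exists is the \emph{total chromatic number} $\chi''(G)$. Behzad~\cite{B1965} and Vizing~\cite{V1968} conjectured that $\chi''(G)\le\Delta(G)+2$, and Molloy and Reed~\cite{MR1998} proved that $\chi''(G)\le \Delta(G)+10^{26}$ when $\Delta(G)$ is large.

The \emph{total color-set} of a vertex $v$ under a total coloring consists of the color of $v$ and the colors of the edges at $v$. The coloring is \emph{vertex-distinguishing} if all total color-sets are different. We denote by $\chi''_{vd}(G)$ the least $k$ for which $G$ has a vertex-distinguishing total-$k$-coloring. Let $n_j$ be the number of vertices of degree $j$ in $G$. Each of them has a total color-set of size $j+1$, so $\chi''_{vd}(G)$ is at least
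\[
k_t(G)=\min\left\{k:\binom{k}{j+1}\ge n_j\text{ for all }j\ge 0\right\}.
\]
Note that $k_t(G)\ge\Delta(G)+1$. The following total analogue of the conjecture of Burris and Schelp~\cite{BS1997} on vertex-distinguishing edge colorings was proposed in 2008.

\begin{conj}[Zhang, Qiu, Xu, Li, Chen, and Yao~\cite{ZQXLCY2008}]\label{conj}
If $G$ is a connected graph with at least two vertices, then $k_t(G)\le\chi''_{vd}(G)\le k_t(G)+1$.
\end{conj}

The authors of~\cite{ZQXLCY2008} proved that $\chi''_{vd}(G)\le |V(G)|+2$ and determined $\chi''_{vd}$ for several families of graphs. In 2026, He~\cite{H2026} proved that $\chi''_{vd}(G)\le 2k_t(G)-1$ for every graph $G$, and that $\chi''_{vd}(G)=k_t(G)$ if $k_t(G)\ge 3\Delta(G)^2+5\Delta(G)+1$. Our main result determines $\chi''_{vd}(G)$ within an absolute constant, with no assumption on the order or the degrees of $G$.

\begin{thm}\label{thm:main}
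Every graph $G$ satisfies $\chi''_{vd}(G)\le k_t(G)+236$.
\end{thm}

Since $|V(G)|<2^{k_t(G)}$, this bound is smaller than $2k_t(G)-1$ for all but finitely many graphs. It does not give the constant $1$ of Conjecture~\ref{conj}, which we leave open, and we have not tried to optimize the constant $236$. A much smaller constant is available when the maximum degree is at most about a tenth of $k_t(G)$.

\begin{thm}\label{thm:main2}
If $G$ is a graph with $k_t(G)\ge 10\Delta(G)+6$, then $\chi''_{vd}(G)\le k_t(G)+4$.
\end{thm}

We follow a scheme used by Gao, Shan, Wang, and Zhou~\cite{GSWZ2025} for edge colorings. They start from a balanced edge coloring, given by a theorem of Balister, Kostochka, Li, and Schelp~\cite{BKLS2004}, in which each set of colors occurs at most twice. They then separate the remaining pairs by putting new colors on a forest of short paths, a device that goes back to Bazgan, Harkat-Benhamdine, Li, and Wo\'zniak~\cite{BHLW1999}.

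For total colorings the new difficulty is to make room for the vertex colors. For example, a $d$-regular graph on at most $\binom{d+3}{2}$ vertices has $k_t\le d+3$, so Theorem~\ref{thm:main} must produce a total coloring of it with $d+O(1)$ colors. As in~\cite{MR1998}, we make room by moving a subgraph of bounded degree to new colors. Our main lemma shows, by a deterministic augmentation argument, that this subgraph can be chosen without losing control of the number of vertices that share a set of colors.

Section~2 deduces Theorems~\ref{thm:main} and~\ref{thm:main2} from known results and three lemmas. Those lemmas are proved in Section~3.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:main2}}

For $X\subseteq V(G)$, let $G[X]$ be the subgraph induced by $X$. For $R\subseteq E(G)$, let $G-R$ be the spanning subgraph obtained by deleting the edges of $R$. An \emph{edge-$q$-coloring} is a proper edge coloring with colors from $[1,q]$. For an edge coloring $\varphi$, the \emph{color-set} $\varphi(v)$ of a vertex $v$ is the set of colors on the edges at $v$, and $n_\varphi^S$ is the number of vertices with color-set $S$. We use Vizing's theorem $\chi'(G)\le\Delta(G)+1$ and the following result.

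\begin{thm}[Balister, Kostochka, Li, and Schelp~\cite{BKLS2004}]\label{thm:balanced}
If $q\ge\chi'(G)$, then $G$ has an edge-$q$-coloring $\varphi$ such that $|n_\varphi^S-n_\varphi^{S'}|\le 2$ whenever $S,S'\subseteq[1,q]$ have the same size.
\end{thm}

Among sets $S$ of size $j$, either all the numbers $n_\varphi^S$ are equal or the smallest is below their average. So the coloring in Theorem~\ref{thm:balanced} satisfies
\begin{equation}\label{eq:mult}
n_\varphi^S\le\left\lceil n_j\Big/\binom qj\right\rceil+1\qquad\text{whenever }|S|=j.
\end{equation}
Repeated use of the identity $\binom{p-1}{i}=(1-i/p)\binom pi$ gives
\begin{equation}\label{eq:binom}
\binom{p-t}{i}\le\left(1-\frac ip\right)^t\binom pi\qquad\text{for }p\ge 1\text{ and }i,t\in[0,p].
\end{equation}
In particular, if $q=k_t(G)+t$ and $j\le\Delta(G)$, then
\begin{equation}\label{eq:avg}
(j+1)\,n_j\Big/\binom qj\le(q-j)\binom{q-t}{j+1}\Big/\binom{q}{j+1}\le(q-j)\left(1-\frac{j+1}{q}\right)^t.
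\end{equation}

The next statement is a special case of a lemma from~\cite{BHLW1999}. This case has a short proof, which we include.

\begin{lem}[Bazgan, Harkat-Benhamdine, Li, and Wo\'zniak~\cite{BHLW1999}]\label{lem:paths}
Let $F$ be a union of vertex-disjoint paths of length $2$, and let $B$ be a set of disjoint pairs of vertices of $F$. Then $F$ has an edge-$3$-coloring in which the two vertices of each pair in $B$ have different color-sets.
\end{lem}

\begin{proof}
Complete each path to a triangle and add the pairs of $B$ as edges. The resulting graph has maximum degree at most $3$. None of its components is $K_4$, as their orders are divisible by $3$. By Brooks' theorem it has a proper vertex coloring with three colors. Give each edge of $F$ the color of its leaf. The color-set of a leaf is then its own color, and the color-set of a middle vertex consists of the two colors other than its own.
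\end{proof}

We need three further lemmas. The first is the main one. It frees a prescribed color at each vertex of a given set.

\begin{lem}\label{lem:free}
Let $\varphi$ be an edge-$q$-coloring of a graph $G$. For $j\in[0,\Delta(G)]$, let $m_j$ be a positive even integer such that $n_\varphi^S\le m_j$ whenever $|S|=j$. Let $W\subseteq V(G)$, and let $f$ be a proper vertex coloring of $G[W]$ with $f(v)\in\varphi(v)$ for all $v\in W$. Then there are a spanning subgraph $H$ of $G$ with $\Delta(H)\le 10$ and an edge-$q$-coloring $\psi$ of $G-E(H)$ with the following properties.
\begin{enumerate}[{\rm(1)}]
\item $f(v)\notin\psi(v)$ for all $v\in W$.
\item Put $S(v)=\psi(v)\cup\{f(v)\}$ for $v\in W$ and $S(v)=\psi(v)$ for $v\notin W$. Then for all $j$, $\rho$, and $S$, at most $18^\rho m_j$ vertices $v$ satisfy $d_G(v)=j$, $d_H(v)=\rho$, and $S(v)=S$.
\end{enumerate}
\end{lem}

The second lemma removes the factor $18^\rho$ when the edges of $H$ are colored.

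\begin{lem}\label{lem:split}
Let $a$ and $D$ be positive integers, and let $H$ be a graph with $\Delta(H)\le D$ whose vertex set is partitioned into classes. Suppose that the vertices of each class $C$ have a common degree $\rho(C)$, and that $|C|\le a^{\rho(C)}m(C)$ for a positive even integer $m(C)$. Then $H$ has an edge-$a(D+1)$-coloring in which, for each class $C$, no set is the color-set of more than $m(C)$ vertices of $C$.
\end{lem}

The third lemma colors the vertices of small degree. It is a Hall-type statement. Hall's theorem was used in~\cite{H2026} to assign total color-sets when $k_t(G)$ is at least quadratic in $\Delta(G)$.

\begin{lem}\label{lem:small}
Let $j\ge0$ and $m\ge 1$ be integers with $m(j+1)\le q-2j$. Let $Y$ be a set of vertices of degree $j$ in a graph $G$, in which some vertices outside $Y$ may already be colored. Suppose that each $v\in Y$ is given a set $S(v)\subseteq[1,q]$ of size at most $j$, and that no set is given to more than $m$ vertices. Then each $v\in Y$ can be assigned a color $g(v)\in[1,q]\setminus S(v)$ so that no vertex of $Y$ has the same color as a neighbor and the sets $S(v)\cup\{g(v)\}$, $v\in Y$, are pairwise distinct.
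\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=k_t(G)$ and $q=k+30$. Call a vertex \emph{big} if its degree in $G$ is at least $q/6+2$, and \emph{small} otherwise. Let $F$ be the union of a maximal family of vertex-disjoint paths of length $2$ in $G$ all of whose vertices are big. Let $X$ be the set of big vertices outside $F$. By maximality, the edges of $G[X]$ form a matching.

Put $G'=G-E(F)$. Small vertices have the same degree in $G'$ as in $G$, and big vertices have degree at least $q/6$ in $G'$. For $j\in[0,\Delta(G)]$, let $n'_j$ be the number of vertices of degree $j$ in $G'$, let $\mu_j=n'_j/\binom qj$, and let $m_j$ be the least even integer that is at least $\lceil\mu_j\rceil+1$. Thus $2\le m_j<\mu_j+3$.

\begin{claim}\label{claim:m}
If $j\ge q/6$, then $m_j=2$. If $j<q/6+2$, then $m_j(j+1)\le q-2j$.
\end{claim}

\begin{proof}
Suppose that $j\ge q/6$. We have
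\[
n'_j\le n_j+n_{j+1}+n_{j+2}\le\binom k{j+1}+\binom k{j+2}+\binom k{j+3}\le\binom{k+2}{j+3}.
\]
Since $(q+i)/(j+i)\le 6$ for $i\in[1,3]$, inequality~\eqref{eq:binom} gives
\[
n'_j\le\left(\frac56\right)^{31}\binom{q+3}{j+3}\le 216\left(\frac56\right)^{31}\binom qj\le\binom qj.
\]
Hence $m_j=2$. If in addition $j<q/6+2$, then $m_j(j+1)+2j=4j+2<2q/3+10\le q$.

Now suppose that $j<q/6$. Then $n'_j=n_j$, and $x=(j+1)/q$ is at most $1/5$. The function $1-(1-x)^{30}$ is concave on $[0,1/5]$, and comparing values at the endpoints shows that it is at least $4.8x$ there. Therefore
\[
(q-j)\bigl(1-(1-x)^{30}\bigr)\ge\frac{5q}{6}\cdot 4.8x=4(j+1).
\]
By~\eqref{eq:avg}, we get $m_j(j+1)<(q-j)(1-x)^{30}+3(j+1)\le q-2j-1$.
\end{proof}

By Theorem~\ref{thm:balanced} and~\eqref{eq:mult}, $G'$ has an edge-$q$-coloring $\varphi$ with $n_\varphi^S\le m_j$ whenever $|S|=j$. Let $A_1,A_2,A_3,A_4$ be pairwise disjoint sets of colors outside $[1,q]$, of sizes $3$, $198$, $3$, and $2$ respectively. Together with $[1,q]$ they contain $k+236$ colors.

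We first color the vertices of $F$. For $v\in V(F)$, the set $\varphi(v)\cup A_1$ has at least $d_G(v)+1$ elements. So we can greedily choose a proper vertex coloring $f$ of $G[V(F)]$ with $f(v)\in\varphi(v)\cup A_1$ for each $v$. Let $W=\{v\in V(F):f(v)\in[1,q]\}$.

Next we color the edges of $G'$. Apply Lemma~\ref{lem:free} to $G'$, $\varphi$, $W$, and $f$, obtaining $H$, $\psi$, and the sets $S(v)$. Color $G'-E(H)$ by $\psi$. Partition $V(G)$ into classes according to the triple $(d_{G'}(v),d_H(v),S(v))$. By Lemma~\ref{lem:split} with $a=18$ and $D=10$, there is an edge coloring $\psi_1$ of $H$ with the colors of $A_2$ such that
\begin{equation}\label{eq:sig}
\text{for all $j,S,T$, at most $m_j$ vertices $v$ have }\bigl(d_{G'}(v),S(v),\psi_1(v)\bigr)=(j,S,T).
\end{equation}

Let $B$ be the set of pairs of big vertices that have the same triple in~\eqref{eq:sig}. By Claim~\ref{claim:m}, these pairs are disjoint. Using Lemma~\ref{lem:paths}, color the edges of $F$ with the colors of $A_3$ so that the two vertices of each pair of $B$ inside $V(F)$ get different color-sets. The edges of $G[X]$ and the pairs of $B$ inside $X$ form two matchings, whose union is bipartite. So we can color the vertices of $X$ properly with the two colors of $A_4$, giving different colors to the two vertices of each such pair.

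It remains to color the small vertices. For each $j$ and each $T\subseteq A_2$ in turn, let $Y_{j,T}$ be the set of small vertices $v$ with $d_G(v)=j$ and $\psi_1(v)=T$. These vertices have $S(v)=\psi(v)$. If $Y_{j,T}$ is nonempty, then Claim~\ref{claim:m} and~\eqref{eq:sig} allow us to color it by Lemma~\ref{lem:small} with $m=m_j$.

The edge coloring and the vertex coloring constructed above are both proper. A vertex colored from $[1,q]$ is small or lies in $W$, and in both cases its color is not in $\psi(v)$. The other vertices have colors in $A_1\cup A_4$, which appear on no edge. So we have a total coloring of $G$.

Suppose that distinct vertices $u$ and $v$ have the same total color-set. Then $d_G(u)=d_G(v)$ and $\psi_1(u)=\psi_1(v)$. If they are small, then they lie in the same set $Y_{j,T}$, contrary to Lemma~\ref{lem:small}. So both are big. They see the same colors of $A_3$, so $d_{G'}(u)=d_{G'}(v)$, and either both lie in $V(F)$ or both lie in $X$. They see the same colors of $[1,q]$, so $S(u)=S(v)$. Hence $\{u,v\}\in B$. But then $u$ and $v$ see different subsets of $A_3$ or of $A_4$, a contradiction.
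\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $q=k_t(G)+4$, so that $q\ge 10(\Delta(G)+1)$, and let $\varphi$ be an edge-$q$-coloring of $G$ given by Theorem~\ref{thm:balanced}. Fix $j\in[0,\Delta(G)]$, and put $m=\lceil n_j/\binom qj\rceil+1$ and $x=(j+1)/q$. Since $x\le 1/10$, concavity gives $1-(1-x)^4\ge 3.4x$. Thus
\[
(q-j)\bigl(1-(1-x)^4\bigr)\ge 0.9q\cdot 3.4x\ge 3(j+1).
\]
By~\eqref{eq:avg}, we get $m(j+1)<(q-j)(1-x)^4+2(j+1)\le q-2j-1$. In view of~\eqref{eq:mult}, Lemma~\ref{lem:small} applies to the vertices of degree $j$, with $S(v)=\varphi(v)$. Applying it for each $j$ in turn extends $\varphi$ to a vertex-distinguishing total-$q$-coloring of $G$.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:free}, \ref{lem:split}, and~\ref{lem:small}}

To prove Lemma~\ref{lem:free}, we free the color $f(v)$ at a vertex $v$ by uncoloring the edge at $v$ of that color. The other end of this edge may then have too many uncolored edges, or a color-set shared by too many vertices. In that case we pass the problem along an alternating chain. As in the proof of Theorem~\ref{thm:balanced}, a chain may jump between two vertices that exchange their color-sets. We find a suitable chain by growing a tree, in the spirit of Haxell's argument in~\cite{H1995}.

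\begin{proof}[Proof of Lemma~\ref{lem:free}]
A \emph{state} consists of a set $U\subseteq W$ of \emph{settled} vertices, a set $R\subseteq E(G)$ of uncolored edges, an edge-$q$-coloring $\psi$ of $G-R$, and a choice of one or both ends of each edge of $R$ as its \emph{owners}. We require that
\begin{itemize}
\item $f(v)\notin\psi(v)$ for every $v\in U$;
\item each vertex of $U$ owns at most one edge, and no other vertex owns an edge.
\end{itemize}
An edge $vx\in R$ whose only owner is $v$ is an \emph{arc} with \emph{tail} $v$ and \emph{head} $x$, and we say that it \emph{enters} $x$. Distinct arcs have distinct tails. Let $s(v)$ be the number of arcs entering $v$. Let $S(v)=\psi(v)\cup\{f(v)\}$ if $v\in U$, and $S(v)=\psi(v)$ otherwise. A settled vertex that owns no edge is \emph{spent}. Counting the edges at $v$ gives
\begin{equation}\label{eq:spent}
|S(v)|+s(v)=\begin{cases}d_G(v)+1&\text{if $v$ is spent,}\\ d_G(v)&\text{otherwise.}\end{cases}
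\end{equation}

A \emph{type} is a triple $(j,S,s)$ with $j\in[0,\Delta(G)]$, $S\subseteq[1,q]$, $s\ge0$, and $|S|+s\in\{j,j+1\}$. The type of a vertex $v$ is $\tau(v)=(d_G(v),S(v),s(v))$. By~\eqref{eq:spent}, it determines whether $v$ is spent. The \emph{capacity} of a type is
\[
\kappa(j,S,s)=\begin{cases}
18^s m_j&\text{if }s\le 9\text{ and }|S|+s=j,\\
18^s m_j/2&\text{if }s\le 9\text{ and }|S|+s=j+1,\\
0&\text{if }s\ge 10.
\end{cases}
\]
A state is \emph{good} if every type $\tau$ is held by at most $\kappa(\tau)$ vertices. The type $\tau$ is \emph{full} if it is held by exactly $\kappa(\tau)$ vertices. The state with $U=R=\emptyset$ and $\psi=\varphi$ is good.

It suffices to find a good state with $U=W$. Indeed, let $H$ be the spanning subgraph with edge set $R$. Then $d_H(v)\le s(v)+1\le 10$ for all $v$, and (1) holds. Consider the vertices counted in (2). Each has $|\psi(v)|=j-\rho$. If $|S|=j-\rho$, they lie outside $W$ and have type $(j,S,\rho)$, so there are at most $18^\rho m_j$ of them. If $|S|=j-\rho+1$, they lie in $W$ and have type $(j,S,\rho)$ or $(j,S,\rho-1)$, according as they are spent or not. Their number is then at most $18^\rho m_j/2+18^{\rho-1}m_j\le 18^\rho m_j$.

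We proceed in stages $c=1,\dots,q$. In stage $c$ we settle the vertices of $W_c=f^{-1}(c)$. The only changes to $\psi$ in this stage will be to uncolor edges of color $c$ and to give color $c$ to uncolored edges. So the set $S(v)\setminus\{c\}$ does not change during stage $c$ for any vertex $v$. Moreover, when stage $c$ begins, the edges of color $c$ are the same as under $\varphi$.

Fix $c$. For $w\in W_c$, let $e_w$ be the edge at $w$ that has color $c$ under $\varphi$. Throughout stage $c$ we keep the state good and maintain the following condition, which holds when the stage begins.
\begin{equation}\label{eq:inv}
\text{Each $w\in W_c$ is either unsettled with $\psi(e_w)=c$, or settled and an owner of $e_w$.}
\end{equation}
Consider a state reached in stage $c$ in which some $z_0\in W_c$ is unsettled. A \emph{successor} is a good state satisfying~\eqref{eq:inv} that is obtained from it by changing $\psi$ in the permitted way and settling at least one more vertex of $W_c$. We must show that a successor exists. Suppose that none does. From now on, all terms refer to this fixed state unless we say otherwise.

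Call a vertex \emph{covered} if it is incident with an edge of color $c$. By~\eqref{eq:inv}, no vertex $w\in W_c$ is spent, and each has $c\in S(w)$. A vertex $v\notin W_c$ has $c\in S(v)$ if and only if it is covered. Call an arc \emph{usable} if its tail is not in $W_c$. Every arc that is not usable is one of the edges $e_w$. These edges form a matching, so at most one such arc enters any vertex.

For a type $\tau=(j,S,s)$, define
\[
\begin{aligned}
\tau^-&=(j,S\setminus\{c\},s+1)&&\text{if }c\in S,\\
\tau^+&=(j,S\cup\{c\},s)&&\text{if }c\notin S\text{ and }|S|+s=j.
\end{aligned}
\]
Both maps are injective. We have $\kappa(\tau^+)=\kappa(\tau)/2$, and $\kappa(\tau^-)=18\kappa(\tau)$ if $s\le 8$. A vertex of type $\tau^-$ is uncovered and lies outside $W_c$. A vertex of type $\tau^+$ is spent, so it lies outside $W_c$ and is covered. Note also that $\tau(v)^+$ is defined whenever $v$ is uncovered and is the tail of a usable arc.

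\begin{claim}\label{claim:usable}
Let $\tau=(j,S,s)$ be a type with $c\in S$ and $s\le 8$. If $\tau^-$ is full, then at least $8\kappa(\tau)$ vertices of type $\tau^-$ are entered by a usable arc.
\end{claim}

\begin{proof}
There are $18\kappa(\tau)$ vertices of type $\tau^-$, each entered by $s+1$ arcs. If $s\ge1$, each is entered by a usable arc. So let $s=0$, and let $x$ be a vertex of type $\tau^-$ entered by no usable arc. Then $x$ is incident with some $e_w$, so it was covered when the stage began. At that time its type therefore had the form $(j,S,s')$.

If $|S|=j$, then $s'\in\{0,1\}$, and these two types have total capacity $m_j+9m_j=10\kappa(\tau)$. If $|S|=j+1$, then $s'=0$, and the capacity is $\kappa(\tau)$. The state was good when the stage began, so there are at most $10\kappa(\tau)$ such vertices $x$.
\end{proof}

Write $e_{z_0}=z_0y_0$. A \emph{tree} is a sequence of \emph{branches} $B_0,\dots,B_{N-1}$, where $B_0=(z_0,y_0)$, and for each $i\ge1$ the branch $B_i=(x_i,v_i,z_i,y_i)$ has a \emph{parent} index $p(i)<i$ and satisfies the following conditions.
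\begin{enumerate}[{\rm(T1)}]
\item Either $x_i=y_{p(i)}$, or $x_i$ has type $\tau(y_{p(i)})^-$ and occurs in no earlier branch.
\item $v_ix_i$ is a usable arc with tail $v_i$.
\item If $v_i$ is covered, then $z_i=v_i$. Otherwise $z_i$ has type $\tau(v_i)^+$.
\item $z_iy_i$ is an edge of color $c$.
\item None of $v_i,z_i,y_i$ occurs in an earlier branch.
\end{enumerate}
Choose a tree with $N$ as large as possible. Call a vertex \emph{new} if it occurs in none of its branches.

\begin{claim}\label{claim:blocked}
The following hold for every $i\in[0,N-1]$.
\begin{enumerate}[{\rm(1)}]
\item $y_i\notin W_c$.
\item The type $\tau(y_i)^-$ is full.
\item Let $vx$ be a usable arc whose tail $v$ is new and uncovered, and whose head $x$ is either $y_i$ or a new vertex of type $\tau(y_i)^-$. Then $\tau(v)^+$ is full.
\end{enumerate}
\end{claim}

\begin{proof}
We use induction on $i$. Let $I=\{i,p(i),p(p(i)),\dots,0\}$, so that $y_h\notin W_c$ for $h\in I\setminus\{i\}$. Perform the following \emph{switch}. For each $h\in I$, uncolor $z_hy_h$ and make it an arc with tail $z_h$. For each $h\in I\setminus\{0\}$, remove $v_hx_h$ from $R$ and give it color $c$. Finally, settle $z_0$.

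By (T1) and (T5), the newly colored edges are pairwise disjoint. Each of their ends was uncovered or has just lost its edge of color $c$, so the coloring is proper. None of these ends lies in $W_c$, and $z_0$ is no longer covered. For $h\in I\setminus\{0\}$, the vertex $z_h$ either equals $v_h$ or was spent, so it is settled and now owns exactly one edge. Hence the result is a state.

The types change as follows, where $h$ ranges over $I\setminus\{0\}$.
\begin{itemize}
\item The vertex $z_0$ keeps its type, since $f(z_0)=c$.
\item If $x_h=y_{p(h)}$, this vertex remains covered and trades one entering arc for another, so it keeps its type. Otherwise $y_{p(h)}$ loses $c$ and gains an entering arc, while $x_h$ gains $c$ and loses an entering arc. By (T1), they exchange types.
\item If $z_h=v_h$, this vertex keeps its type. Otherwise $v_h$ gains $c$ and $z_h$ loses $c$, with no change in their entering arcs. By (T3), they exchange types.
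\end{itemize}
The only other vertex whose type can change is $y_i$.

Suppose that $y_i\in W_c$. As $y_i$ was covered, it is unsettled and $z_iy_i=e_{y_i}$. After the switch, settle $y_i$ and make it a second owner of this edge. Then $y_i$ keeps its original type, so the new state is good. It also satisfies~\eqref{eq:inv}, because the only edges $e_w$ with $w\in W_c$ that we have changed are $e_{z_0}$ and $e_{y_i}$. It is thus a successor, a contradiction. This proves (1).

Since $y_i\notin W_c$, the switch itself preserves~\eqref{eq:inv} and gives $y_i$ the type $\tau(y_i)^-$. If this type was not full, the result is a successor. This proves (2).

For (3), perform the switch, and then remove $vx$ from $R$ and give it color $c$. As above, we obtain a state satisfying~\eqref{eq:inv}, in which $y_i$ has kept its type or exchanged types with $x$. Apart from exchanges, the only change of type is that $v$ receives $\tau(v)^+$. If this type was not full, the result is a successor.
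\end{proof}

We now extend the tree. Let $Y=\{y_0,\dots,y_{N-1}\}$, and choose a set $\mathcal A$ of usable arcs as follows. For each $y\in Y$ with $s(y)=9$, take eight usable arcs entering $y$. For each type $\tau=(j,S,s)$ with $s\le 8$ that is held by $r\ge1$ vertices of $Y$, take $8r$ usable arcs entering distinct vertices of type $\tau^-$. This is possible by Claims~\ref{claim:usable} and~\ref{claim:blocked}(2), since $r\le\kappa(\tau)$. Arcs of the first kind have covered heads, and arcs of the second kind have distinct uncovered heads. Thus $|\mathcal A|=8N$.

Let $P=\{z_i,y_i:i\in[0,N-1]\}$, and let $Q$ be the set of the other vertices of the tree. Then $|P|=2N$ and $|Q|\le 2N-2$. The vertices of $P$ are covered, and those of $Q$ are uncovered. Discard from $\mathcal A$ every arc with tail $v$ and head $x$ for which one of the following holds:
\begin{enumerate}[{\rm(a)}]
\item $x\in Q$ or $v\in Q$;
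\item $v\in P$;
\item $v$ is uncovered, $\tau(v)^+$ is full, and all vertices of type $\tau(v)^+$ lie in $P$.
\end{enumerate}
At most $2|Q|$ arcs satisfy (a). Let $b$ be the number of spent vertices in $P$. A spent vertex is not a tail, so at most $2N-b$ arcs satisfy (b). If a type $\tau^+$ is full, then it is held by at least half as many vertices as $\tau$, and its holders are spent. So at most $2b$ arcs satisfy (c). In total we discard at most
\[
2|Q|+(2N-b)+2b\le 8N-4
\]
arcs. Hence some arc of $\mathcal A$ remains. Let $v$ be its tail and $x$ its head.

The vertex $v$ is new. For some $i$, the vertex $x$ is either $y_i$ or a new vertex of type $\tau(y_i)^-$. If $v$ is covered, let $z=v$. Otherwise $\tau(v)^+$ is full by Claim~\ref{claim:blocked}(3), and since (c) fails, we may choose a vertex $z\notin P$ of this type. In both cases $z$ is covered and lies outside $P$. Let $zy$ be its edge of color $c$. As $P$ consists of the ends of $N$ edges of color $c$, both $z$ and $y$ are new. Thus $(x,v,z,y)$ can be added to the tree as a branch with parent $i$, contradicting the choice of $N$.

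So a successor always exists, and each stage can be completed. After stage $q$ we have a good state with $U=W$.
\end{proof}

For the next proof we use Petersen's $2$-factor theorem in the following standard form. If a multigraph has maximum degree at most $2a$, where loops are allowed and count twice, then its edges can be partitioned into $a$ subgraphs of maximum degree at most $2$. Splitting color classes to separate equal color-sets also appears in~\cite{GSWZ2025,H2026}.

\begin{proof}[Proof of Lemma~\ref{lem:split}]
By Vizing's theorem, $E(H)$ can be partitioned into matchings $M_1,\dots,M_{D+1}$. We color them in turn, using a separate set of $a$ colors for each, so the coloring will be proper. At any time, a \emph{cell} is a maximal set of vertices that lie in the same class and see the same set of colors so far. All vertices of a cell have the same number of uncolored edges. We maintain the following property: if the vertices of a cell in the class $C$ have $r$ uncolored edges each, then the cell has at most $a^rm(C)$ vertices. This holds at the start by hypothesis, and at the end it is the conclusion of the lemma.

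Suppose that $M_i$ is next. Consider a cell in a class $C$ with $r\ge1$. Divide its vertices into at most $a^{r-1}m(C)/2$ groups, each of size at most $2a$. Do this for all such cells, and identify the vertices of each group. The edges of $M_i$ then form a multigraph of maximum degree at most $2a$. By Petersen's theorem, we can color them with the $a$ colors so that each color appears at no more than two vertices of each group.

Each color therefore appears at no more than $a^{r-1}m(C)$ vertices of the cell under consideration. These vertices form a new cell, with $r-1$ uncolored edges at each vertex. The vertices of the old cell that are not incident with $M_i$ form a cell with the same value of $r$ as before. So the property is preserved.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Call a coloring $g$ of a subset of $Y$ \emph{valid} if it satisfies the conclusion of the lemma on that subset. We say that a colored vertex $v\in Y$ \emph{holds} the set $S(v)\cup\{g(v)\}$. Choose a valid coloring $g_0$ of as many vertices as possible, and suppose that some $u\in Y$ is uncolored.

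We consider pairs $(g,w)$ in which $g$ is a valid coloring of as many vertices as $g_0$, and $w\in Y$ is not colored by $g$. A color $c\in[1,q]\setminus S(w)$ is \emph{available} for $(g,w)$ if no neighbor of $w$ has color $c$. At least $q-2j$ colors are available. If $c$ is available, then by maximality $S(w)\cup\{c\}$ is held by some vertex $w'$. Uncoloring $w'$ and giving $w$ the color $c$ produces a valid coloring $g'$. We call this a \emph{move} from $(g,w)$ to $(g',w')$.

Let $Z$ be the set of vertices $w$ for which some pair $(g,w)$ can be reached from $(g_0,u)$ by a possibly empty sequence of moves. No vertex outside $Z$ changes its color in any such sequence. For each $w\in Z$, fix a reachable pair $(g_w,w)$. Let $\mathcal T$ be the family of all sets $S(w)\cup\{c\}$ with $w\in Z$ and $c$ available for $(g_w,w)$.

A set $S(w)\cup\{c\}$ of this kind is held under $g_w$ by a vertex of $Z$, since one more move uncolors its holder. So it is not held under $g_0$ by a vertex outside $Z$. Moves do not change the family of held sets, so it is held under $g_0$ by a vertex of $Z\setminus\{u\}$. Hence $|\mathcal T|\le|Z|-1$.

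Now count the pairs $(w,T)\in Z\times\mathcal T$ in which $T$ is obtained from $S(w)$ by adding one color. Each $w$ lies in at least $q-2j$ pairs. Each $T$ has at most $j+1$ elements, and so lies in at most $m(j+1)$ pairs. Therefore
\[
|Z|(q-2j)\le(|Z|-1)\,m(j+1)\le(|Z|-1)(q-2j).
\]
This is impossible, as $q-2j\ge m(j+1)>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKLS2004}
P.~N. Balister, A.~Kostochka, H.~Li, and R.~H. Schelp.
Balanced edge colorings.
\emph{J. Combin. Theory Ser. B}, 90(1):3--20, 2004.

\bibitem{BHLW1999}
C.~Bazgan, A.~Harkat-Benhamdine, H.~Li, and M.~Wo\'zniak.
On the vertex-distinguishing proper edge-colorings of graphs.
\emph{J. Combin. Theory Ser. B}, 75(2):288--301, 1999.

\bibitem{B1965}
M.~Behzad.
\emph{Graphs and Their Chromatic Numbers}.
Ph.D. thesis, Michigan State University, 1965.

\bibitem{BS1997}
A.~C. Burris and R.~H. Schelp.
Vertex-distinguishing proper edge-colorings.
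\emph{J. Graph Theory}, 26(2):73--82, 1997.

\bibitem{GSWZ2025}
Y.~Gao, S.~Shan, G.~Wang, and Y.~Zhou.
Vertex-distinguishing edge coloring of graphs.
arXiv:2512.10827, 2025.

\bibitem{H1995}
P.~E. Haxell.
A condition for matchability in hypergraphs.
\emph{Graphs Combin.}, 11:245--248, 1995.

\bibitem{H2026}
W.~He.
Vertex-distinguishing edge and total colorings of graphs.
arXiv:2612.14290, 2026.

\bibitem{MR1998}
M.~Molloy and B.~Reed.
A bound on the total chromatic number.
\emph{Combinatorica}, 18:241--280, 1998.

\bibitem{V1968}
V.~G. Vizing.
Some unsolved problems in graph theory.
\emph{Uspekhi Mat. Nauk}, 23(6):117--134, 1968.

\bibitem{ZQXLCY2008}
Z.~Zhang, P.~Qiu, B.~Xu, J.~Li, X.~Chen, and B.~Yao.
Vertex-distinguishing total coloring of graphs.
\emph{Ars Combin.}, 87:33--45, 2008.

\end{thebibliography}
\end{document}
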